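\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\s}{\subseteq}
\newcommand{\sst}{^{\chi\textup{-ss}}}
\newcommand{\git}[1]{/\!\!/_{\!#1}\,}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

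\title{A short proof of Mayrand's Kempf--Ness type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Mayrand's affine Kempf--Ness theorem for non-standard K\"ahler potentials and shifted moment maps. It rests on H\"older's inequality and a rescaling argument, and needs neither analytic Hilbert quotients, nor the Mostow decomposition, nor the Hilbert--Mumford criterion. We also shorten the application to hyperk\"ahler quotients of $T^*G$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let a compact Lie group $K$, with Lie algebra $\fk$ and complexification $G$, act on a smooth complex affine variety $M$. When $M$ has the K\"ahler form induced by a unitary representation, the work of Kempf--Ness \cite{KN}, Neeman \cite{Nee} and Schwarz \cite{Sch} shows that the symplectic reduction of $M$ at level zero is homeomorphic to $M\git{}G=\Spec\C[M]^G$. King \cite{King} treated the levels defined by a character $\chi$. To describe the corresponding quotient in geometric invariant theory (GIT), put
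$$R_n\coloneqq\{u\in\C[M]:u(g\cdot p)=\chi(g)^nu(p)\text{ for all }g\in G,\ p\in M\}$$
and $M_u\coloneqq\{p\in M:u(p)\neq0\}$. The semistable locus $M\sst$ is the union of the sets $M_u$ with $u\in R_n$, $n\ge1$, and its GIT quotient is $M\git{\chi}G\coloneqq\Proj\bigoplus_{n\ge0}R_n$.

Mayrand \cite{May} extended King's theorem to the K\"ahler form $\omega=2i\partial\bar\partial f$ of any invariant potential $f$ that grows fast enough. His condition, written $\C[M]\s o(e^f)$, is that for each $u\in\C[M]$ and each $c>0$ the inequality $|u|\le ce^f$ holds outside a compact subset of $M$. The purpose of this paper is to give a simpler proof of his result:

\begin{theorem}[{Mayrand \cite[Theorem 1.1]{May}}]\label{main}
Suppose that a compact Lie group $K$ acts by automorphisms on a smooth complex affine variety $M$, with real algebraic action map. Let $f$ be a $K$-invariant K\"ahler potential\footnote{In \cite{May}, $\omega$ is only asked to be symplectic. This makes no difference: since $1\in o(e^f)$, the function $f$ has a minimum on each component of $M$, so $\omega$ is positive at one point of that component, and hence at all of them.} on $M$ with $\C[M]\s o(e^f)$. Fix a character $\chi:K\to S^1$ and a real number $a>0$, and put $\xi\coloneqq ai\,d\chi\in\fk^*$.
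\begin{itemize}
\item[\textup{(1)}] The $K$-action is the restriction of an algebraic action of $G=K_\C$.
\item[\textup{(2)}] The formula $\mu(p)(X)\coloneqq df(\I X^\#_p)$ defines a moment map $\mu:M\to\fk^*$ for $\omega=2i\partial\bar\partial f$. Here $\I$ is the complex structure and $X^\#$ is the vector field of $X\in\fk$.
\item[\textup{(3)}] We have
\begin{equation}\label{ss}
M\sst=\{p\in M:\overline{G\cdot p}\cap\mu^{-1}(\xi)\ne\emptyset\},
\end{equation}
and the inclusion $\mu^{-1}(\xi)\s M\sst$ induces a homeomorphism from $\mu^{-1}(\xi)/K$ onto $M\git{\chi}G$.
\item[\textup{(4)}] $K$ acts freely on $\mu^{-1}(\xi)$ exactly when $G$ acts freely on $M\sst$. Both quotients are then smooth, the homeomorphism is a diffeomorphism, and it takes the reduced symplectic form to a K\"ahler form on $M\git{\chi}G$.
\end{itemize}
\end{theorem}

The substance of the theorem is (3). In \cite{May}, equation \eqref{ss} is deduced from a Kempf--Ness theorem for polarized K\"ahler manifolds, whose proof uses the Mostow decomposition, a study of stabilizers and a coercivity estimate. The homeomorphism then comes from Heinzner and Loose's theory of analytic quotients \cite{HL}. We replace all of this by two short lemmas, and quote only textbook facts about reductive group actions.

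The first, Lemma \ref{closed}, says that an orbit through a minimum of a convex function is closed. This is the hard step in theorems of this kind. The usual proofs go through the Hilbert--Mumford criterion (see \cite{KN,Wal}), a reduction to tori \cite{BL}, or the Mostow decomposition \cite{May}; for plurisubharmonic functions, see also Azad--Loeb \cite{AL} and Maculan \cite{Mac}. We instead apply H\"older's inequality to the equations of the boundary of the orbit. We do not know an earlier source for this argument, although assembling those equations into an equivariant map is a device of Kempf \cite{Kem}. The second, Lemma \ref{lift}, lifts compact sets from an affine quotient. It is known \cite{Nee,Sch}, and so is the rescaling argument by which we prove it. Two further ideas are borrowed: the use of $M\times\C$ to detect semistability \cite{King}, and the use of invariant sections to produce local potentials (see e.g.\ \cite{GS,HM}).

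\subsection{Hyperk\"ahler quotients of $T^*G$}\label{intro-hk}

We also give a shorter proof of the application in \cite{May}. Let $K$ be connected, and use an invariant inner product on $\fk$ to identify $\fk^*$ with $\fk$ and $\g^*$ with $\g\coloneqq\fk_\C$. Right translations give $T^*G=G\times\g$. The group $G\times G$ acts by $(g_1,g_2)\cdot(g,X)=(g_1gg_2^{-1},\Ad_{g_1}X)$, with complex moment map $\Phi(g,X)=(X,-\Ad_{g^{-1}}X)$.

Consider the $C^1$ maps $A=(A_0,A_1,A_2,A_3):[0,1]\to\fk^4$ satisfying the Nahm equations
$$\dot A_i+[A_0,A_i]+[A_j,A_k]=0,\qquad (i,j,k)\text{ a cyclic permutation of }(1,2,3),$$
and let $\M$ be their quotient by the gauge transformations that are trivial at both endpoints. Put $\alpha=A_0+iA_1$ and $\beta=A_2+iA_3$, and let $\gamma:[0,1]\to G$ solve $\dot\gamma=\gamma\alpha$, $\gamma(0)=1$. As in \cite{May}, the starting point is the following.

\begin{theorem}[Kronheimer \cite{Kro}, Dancer--Swann \cite{DS}]\label{KDS}
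$\M$ is a complete hyperk\"ahler manifold with an action of $K\times K$ preserving the metric and the complex structures $\I,\J,\K$. The map $A\mapsto(\gamma(1),\beta(0))$ is an equivariant complex-symplectic isomorphism from $(\M,\I,\omega_\J+i\omega_\K)$ to $T^*G$. The maps $A\mapsto(A_i(0),-A_i(1))$, $i=1,2,3$, form a hyperk\"ahler moment map $(\mu_\I,\mu_\J,\mu_\K)$, and $\mu_\J+i\mu_\K$ corresponds to $\Phi$. Finally,
$$F(A)\coloneqq\frac14\int_0^1\big(2\|A_1\|^2+\|A_2\|^2+\|A_3\|^2\big)\,dt$$
is an invariant K\"ahler potential for $\omega_\I$.\qed
\end{theorem}

Here $F$ is the potential chosen in \cite{May}, the mean of two potentials from \cite{DS}. We identify $\M$ with $T^*G$. Let $L\s K\times K$ be a closed subgroup and $H\coloneqq L_\C$, and write $\mu_\fl$ and $\Phi_\h$ for the restrictions of $(\mu_\I,\mu_\J,\mu_\K)$ and $\Phi$ to their Lie algebras.

\begin{theorem}[{Mayrand \cite[Theorem 1.9]{May}}]\label{hk}
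Let $\xi=(ai\,d\chi,\xi_\J,\xi_\K)$, where $\chi$ is a character of $L$, $a>0$, and $\xi_\J,\xi_\K\in\fl^*$ are fixed by $L$. Put $S\coloneqq\Phi_\h^{-1}(\xi_\J+i\xi_\K)$. Then $\mu_\fl^{-1}(\xi)\s S\sst$, and the induced map $\mu_\fl^{-1}(\xi)/L\to S\git{\chi}H$ is a homeomorphism. The group $L$ acts freely on $\mu_\fl^{-1}(\xi)$ exactly when $H$ acts freely on $S\sst$, and the map is then an isomorphism of complex-symplectic manifolds.
\end{theorem}

The work here is to check that $\C[T^*G]\s o(e^F)$. The argument in \cite{May} relies on an earlier proof that $F$ is proper \cite{May17}. We get properness and growth together from one estimate.

\subsection{Organization of the paper}

Theorem \ref{main} is proved in \S\ref{sec-KN}, which does not use \S\ref{intro-hk}. Theorem \ref{hk} is deduced from it in \S\ref{sec-hk}.

\section{Kempf--Ness type theorems}\label{sec-KN}

We recall some invariant theory, prove the two lemmas, and then apply them. Topological terms refer to the Euclidean topology unless we say otherwise. Groups and varieties need not be connected.

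\subsection{GIT quotients}

Let $N$ be an affine $G$-variety. By a \emph{module} we mean a finite-dimensional algebraic representation of $G$ with a $K$-invariant hermitian norm. We use the following standard facts (see e.g.\ \cite{PV,Wal}).
\begin{itemize}
\item[(A)] $G=K\exp(i\fk)$, the subgroup $K$ is Zariski-dense in $G$, and every continuous finite-dimensional complex representation of $K$ extends to a module.
\item[(B)] $\C[N]$ is a union of modules. Hence $N$ is isomorphic to a closed invariant subvariety of a module, and each invariant Zariski-closed $B\s N$ is the zero set of an equivariant morphism from $N$ to a module. (Map $N$ by evaluation to the dual of a module that generates the algebra $\C[N]$, respectively the ideal of $B$.)
\item[(C)] The closure of an orbit $G\cdot x$ is Zariski-closed. So is its boundary $\overline{G\cdot x}\setminus G\cdot x$, which consists of orbits of smaller dimension.
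\item[(D)] $N\git{}G=\Spec\C[N]^G$ is an affine variety and $\pi:N\to N\git{}G$ is onto. Given two disjoint invariant Zariski-closed subsets of $N$, some element of $\C[N]^G$ is $0$ on the first and $1$ on the second.
\end{itemize}

\subsection{Closed orbits}

On a module, $iX$ is hermitian for each $X\in\fk$. Expanding a vector $v$ in eigenvectors gives $\|e^{itX}v\|^2=\sum_\lambda e^{2\lambda t}\|v_\lambda\|^2$, so by H\"older's inequality
\begin{equation}\label{holder}
\|e^{itX}v\|\le\|v\|^{1-t}\,\|e^{iX}v\|^{t}\qquad(0<t<1).
\end{equation}

\begin{definition}
Let $\varphi:N\to\R$ be continuous and $K$-invariant. A point $x\in N$ is \emph{$\varphi$-minimal} if $t\mapsto\varphi(e^{itX}\cdot x)$ is convex for every $X\in\fk$, and $\varphi(y)>\varphi(x)$ for every $y\in G\cdot x\setminus K\cdot x$.
\end{definition}

\begin{lemma}\label{closed}
The $G$-orbit of a $\varphi$-minimal point $x$ is closed in $N$.
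\end{lemma}

\begin{proof}
Suppose that $B\coloneqq\overline{G\cdot x}\setminus G\cdot x$ is not empty. By (B) and (C), we may regard $N$ as a closed subvariety of a module and write $B=P^{-1}(0)$, where $P$ is an equivariant morphism from $N$ to a module, scaled so that $\|P(x)\|=1$.

Since $G=K\exp(i\fk)$ and $K$ is compact, some sequence $x_j=e^{iX_j}\cdot x$ with $X_j\in\fk$ converges to a point of $B$. Then $\|P(x_j)\|\to0$. So for large $j$ there is $t_j\in(0,1)$ such that $y_j\coloneqq e^{it_jX_j}\cdot x$ has $\|P(y_j)\|=\frac12$. Applying \eqref{holder} to $P(x)$ and to $x$, we get
$$\tfrac12\le\|P(x_j)\|^{t_j}\qquad\text{and}\qquad\|y_j\|\le\max(\|x\|,\|x_j\|).$$
The first inequality forces $t_j\to0$. By the second, we may pass to a subsequence with $y_j\to y\in\overline{G\cdot x}$. As $\|P(y)\|=\frac12$, the point $y$ lies neither in $B$ nor in $K\cdot x$, so $\varphi(y)>\varphi(x)$. On the other hand, $\varphi(x_j)$ is bounded and convexity gives
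$$\varphi(y_j)\le(1-t_j)\varphi(x)+t_j\varphi(x_j).$$
In the limit $\varphi(y)\le\varphi(x)$, a contradiction.
\end{proof}

\subsection{Lifting compact sets}

\begin{lemma}\label{lift}
Every compact set $Q\s N\git{}G$ lies in $\pi(C)$ for some compact $C\s N$.
\end{lemma}

\begin{proof}
Embed $N$ in a module $V$ as in (B), and choose a point of least norm in each fibre over $Q$. It suffices to show that these points form a bounded set. If not, there is a sequence $x_j$ of them with $\|x_j\|\to\infty$ and $w_j\coloneqq x_j/\|x_j\|\to w\in V$. For each $g\in G$ we have $\|gw_j\|\ge1$, so $\|gw\|\ge1$. Thus $0\notin\overline{G\cdot w}$, and by (C) and (D) there is an invariant polynomial $h$ on $V$ with $h(0)=0\neq h(w)$. Passing to a homogeneous component, we may take $h$ homogeneous of degree $d\ge1$. Then $|h(x_j)|=\|x_j\|^d|h(w_j)|\to\infty$. But $h|_N$ is the pullback of a regular function on $N\git{}G$, which is bounded on $Q$.
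\end{proof}

\subsection{The affine Kempf--Ness theorem}\label{affine}

We now work under the hypotheses of Theorem \ref{main}. Its first two parts are standard.

\begin{proof}[Proof of \textup{(1)} and \textup{(2)}]
Write $\C[M]$ as an increasing union of finite-dimensional subspaces $E_d$. For $u\in\C[M]$, the closed sets $\{k:k\cdot u\in E_d\}$ cover $K$. By Baire's theorem one of them has an interior point, so finitely many of its left translates cover $K$. Hence $K\cdot u$ spans a finite-dimensional space. Doing this for generators of $\C[M]$, we embed $M$ as a closed $K$-invariant subvariety of a representation of $K$. By (A), $G$ acts on this representation and preserves $M$.

The one-form $\theta\coloneqq df\circ\I$ is $K$-invariant and $d\theta=-\omega$. Since $\mu(\cdot)(X)=\theta(X^\#)$, the map $\mu$ is equivariant, and Cartan's formula gives $d(\theta(X^\#))=\omega(X^\#,\cdot)$.
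\end{proof}

Put $Z\coloneqq\mu^{-1}(\xi)$ and $Y\coloneqq M\git{\chi}G$, and let $\pi:M\sst\to Y$ be the quotient map. For the rest of \S\ref{sec-KN}, $u$ denotes an element of $R_n$ with $n\ge1$. By the definition of $\Proj$, the variety $Y$ is covered by the open sets $Y_u\coloneqq M_u\git{}G$, and $\pi^{-1}(Y_u)=M_u$.

Let $G$ act on $M\times\C$ by $g\cdot(p,z)=(g\cdot p,\chi(g)^{-1}z)$. We shall apply Lemma \ref{closed} to the continuous $K$-invariant functions
$$\nu(p,z)\coloneqq|z|^ae^{f(p)}\ \text{ on }M\times\C,\qquad f_u\coloneqq f-\frac an\log|u|\ \text{ on }M_u.$$
Given $p\in M$ and $X\in\fk$, put $p_t\coloneqq e^{itX}\cdot p$ and $\psi(t)\coloneqq f(p_t)-t\xi(X)$. Since $|\chi(e^{itX})|^a=e^{t\xi(X)}$, we have
\begin{equation}\label{both}
\nu\big(e^{itX}\cdot(p,1)\big)=e^{\psi(t)},\qquad f_u(p_t)=\psi(t)-\frac an\log|u(p)|\quad(\text{if }p\in M_u).
\end{equation}
The velocity of $p_t$ is $\I X^\#$, so by (2)
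\begin{equation}\label{derivs}
\psi'(t)=(\mu(p_t)-\xi)(X),\qquad\psi''(t)=\omega(X^\#_{p_t},\I X^\#_{p_t})=\|X^\#_{p_t}\|^2.
\end{equation}

\begin{lemma}\label{minimal}
Let $p\in Z$. Then $(p,1)$ is $\nu$-minimal, and $p$ is $f_u$-minimal if $p\in M_u$.
\end{lemma}

\begin{proof}
By \eqref{derivs}, $\psi$ and $e^\psi$ are convex and $\psi'(0)=0$. If $X^\#_p\neq0$, then $\psi''(0)>0$, so $\psi(1)>\psi(0)$. If $X^\#_p=0$, then $\xi(X)=\mu(p)(X)=0$, so $e^{iX}$ fixes both $p$ and $(p,1)$. Now use \eqref{both} and $G=K\exp(i\fk)$.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
\emph{Step 1: $Z\s M\sst$.} Let $p\in Z$. By Lemmas \ref{closed} and \ref{minimal}, the orbit of $(p,1)$ is closed in $M\times\C$. By (C) and (D), some invariant function $\sum_nu_nz^n$ vanishes on $M\times\{0\}$ but not at $(p,1)$. Invariance says that $u_n\in R_n$. As $u_0=0$, we get $u_n(p)\ne0$ for some $n\ge1$.

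\smallskip
\emph{Step 2: equation \eqref{ss}.} The inclusion $\supseteq$ follows from Step 1, because $M\sst$ is open and $G$-invariant. For the converse, observe that the set
$$\{p\in M_u:f_u(p)\le c\}=\{p\in M:e^{f(p)}\le e^c|u(p)|^{a/n}\}$$
is closed in $M$. It is compact, since $|u|^{a/n}\le1+|u^m|$ for any integer $m\ge a/n$, and $1,u^m\in o(e^f)$. Therefore $f_u$ attains a minimum on each non-empty closed $G$-invariant subset of $M_u$. By \eqref{both} and \eqref{derivs}, it does so at a point of $Z$. Taking the subset $\overline{G\cdot p}\cap M_u$ for $p\in M_u$ proves \eqref{ss}.

\smallskip
\emph{Step 3: $Z/K\to Y$ is bijective.} Let $y\in Y_u$. By Step 2, the minimum of $f_u$ on $\pi^{-1}(y)$ is attained at some $p\in Z$. Let $q$ be any point of $Z\cap\pi^{-1}(y)$. By Lemmas \ref{closed} and \ref{minimal}, the orbits of $p$ and $q$ are closed in $M_u$, so they coincide by (D). Since $q$ is $f_u$-minimal and $f_u(p)\le f_u(q)$, we get $p\in K\cdot q$. Thus $Z\cap\pi^{-1}(y)$ is a single $K$-orbit, whose points minimize $f_u$ on $\pi^{-1}(y)$.

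\smallskip
\emph{Step 4: $Z/K\to Y$ is a homeomorphism.} Let $Q\s Y_u$ be compact, and take $C\s M_u$ as in Lemma \ref{lift}. By Step 3, $f_u\le\max_Cf_u$ on the closed subset $Z\cap\pi^{-1}(Q)$ of $M_u$, so this subset is compact by Step 2. Hence $(Z\cap M_u)/K\to Y_u$ is a proper continuous bijection onto a locally compact Hausdorff space, and so a homeomorphism. The open sets $Y_u$ cover $Y$, so we are done.
\end{proof}

\subsection{Free actions}

We prove (4) one point at a time, as this will be convenient in \S\ref{sec-hk}. The smoothness statement below also follows from Luna's slice theorem, but (3) allows a quick direct proof.

\begin{lemma}\label{free}
Let $p\in Z$ have trivial stabilizer in $K$. Then $p$ has trivial stabilizer in $G$, and $\pi^{-1}(\pi(p))=G\cdot p$. Moreover, $Y$ is smooth at $\pi(p)$, and $d\pi_p$ is surjective with kernel $\g\cdot p$.
\end{lemma}

\begin{proof}
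Choose $u$ with $p\in M_u$. If $ke^{iX}$ fixes $p$, then $f_u(e^{iX}\cdot p)=f_u(p)$, so $X_p^\#=0$ by the proof of Lemma \ref{minimal}. Hence $X=0$ and $k=1$. By Steps 2 and 3, the closure of any orbit in $\pi^{-1}(\pi(p))$ contains $p$. Since $\dim G\cdot p=\dim G$, that orbit is $G\cdot p$ by (C).

Let $\mathfrak a\s\C[M_u]$ be the ideal of the closed orbit $G\cdot p\cong G$. Choose a basis of its conormal space at $p$, and translate it to get $G$-invariant sections of the conormal bundle, that is, invariant elements of $\mathfrak a/\mathfrak a^2$. Lift these to $\mathfrak a$ and average over $K$. The result is a $G$-invariant morphism $s=\bar s\circ\pi:M_u\to\C^d$ with $s(p)=0$, such that $ds_p$ is surjective with kernel $\g\cdot p$.

Let $\sigma:D\to M_u$ be a holomorphic section of $s$ over a small ball, with $\sigma(0)=p$. It is transverse to the orbit, so $G\cdot\sigma(D)$ is a neighbourhood of $p$. As $\pi|_Z$ is open by (3), the image of $\pi\circ\sigma$ is a neighbourhood of $\pi(p)$. Since $\bar s\circ(\pi\circ\sigma)=\mathrm{id}$, it follows that $\bar s$ is a holomorphic chart of $Y$ near $\pi(p)$, with inverse $\pi\circ\sigma$. In this chart $\pi$ is $s$.
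\end{proof}

\begin{proof}[Proof of \textup{(4)}]
If $G$ acts freely on $M\sst$, then $K$ acts freely on $Z\s M\sst$. Conversely, let $K$ act freely on $Z$. Every fibre of $\pi$ meets $Z$, so Lemma \ref{free} shows that $G$ acts freely on $M\sst$ and that $Y$ is smooth.

The rest is the usual linear algebra of K\"ahler reduction \cite[\S3]{HKLR}. At $p\in Z$, the map $d\mu_p$ is surjective with kernel $(\I\,\fk\cdot p)^\perp$. So $Z$ and $Z/K$ are manifolds, and $T_pZ=\fk\cdot p\oplus E$, where $E$ is the complex subspace $(\g\cdot p)^\perp$. By Lemma \ref{free}, $d\pi_p:E\to T_{\pi(p)}Y$ is a complex-linear isomorphism. Hence the smooth bijection $Z/K\to Y$ is a diffeomorphism. The reduced symplectic form corresponds to $\omega|_E$, which is positive of type $(1,1)$, so it is K\"ahler.
\end{proof}

\section{Hyperk\"ahler quotients of $T^*G$}\label{sec-hk}

We return to the notation of \S\ref{intro-hk}, check that Theorem \ref{main} applies to $F$, and deduce Theorem \ref{hk}.

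\subsection{The moment map}

\begin{proposition}\label{moment}
$\mu_\I(A)(X)=dF(\I X^\#_A)$ for all $A\in\M$ and $X\in\fk\times\fk$.
\end{proposition}

\begin{proof}
Both sides are moment maps for $\omega_\I$ on the connected manifold $\M$, so they differ by a constant. Both vanish at $A=0$, the right side because $F$ has a minimum there.
\end{proof}

\subsection{Growth rate of the potential}

As in \cite{May}, we bound $\gamma$ by Gr\"onwall's inequality. The saving comes from bounding $\gamma^{-1}$ as well, since the two together control $\beta(0)$.

\begin{proposition}\label{growth}
$\C[T^*G]\s o(e^F)$.
\end{proposition}

\begin{proof}
Embed $K$ in $\mathrm{SU}(n)$, so that $G\times\g$ is a closed subvariety of $\mathfrak{gl}(n,\C)^2$, and let $|\cdot|$ be the Hilbert--Schmidt norm. For a solution $A$, put $r\coloneqq\int_0^1(|A_1|+|\beta|)\,dt$. By Cauchy--Schwarz, $r\le c\sqrt{F(A)}$ with $c$ independent of $A$. Since $\alpha+\alpha^*=2iA_1$,
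$$\frac{d}{dt}|\gamma|^2=\tr\big(\gamma(\alpha+\alpha^*)\gamma^*\big)\le2|A_1||\gamma|^2.$$
The same inequality holds for $\gamma^{-1}$, whose derivative is $-\alpha\gamma^{-1}$. Hence $|\gamma(t)^{\pm1}|\le\sqrt n\,e^r$ on $[0,1]$. Two of the Nahm equations combine to $\dot\beta+[\alpha,\beta]=0$, which says that $\gamma\beta\gamma^{-1}$ is constant. So $|\beta(0)|\le ne^{2r}|\beta(t)|$ for all $t$, and integration gives $|\beta(0)|\le nre^{2r}$. Altogether,
$$\max\big(|\gamma(1)|,|\beta(0)|\big)\le ne^{3c\sqrt{F(A)}}.$$
Thus the sublevel sets of $F$ are compact, and each $u\in\C[T^*G]$ satisfies $|u|\le be^{b\sqrt F}$ for some $b>0$. The claim follows, as $be^{b\sqrt F-F}\to0$ when $F\to\infty$.
\end{proof}

\subsection{The quotients}

\begin{proof}[Proof of Theorem \ref{hk}]
By Propositions \ref{moment} and \ref{growth}, the results of \S\ref{sec-KN} apply to the action of $L$ on $T^*G$, with $Z=(\mu_\I|_\fl)^{-1}(ai\,d\chi)$. The set $S$ is Zariski-closed and $H$-invariant, and $\mu_\fl^{-1}(\xi)=Z\cap S$. A regular function of weight $\chi^n$ on $S$ extends to one on $T^*G$: take any regular extension and average it over $L$ against $\chi^{-n}$. So $S\sst=S\cap(T^*G)\sst$, and $S\git{\chi}H$ is the closed subvariety $\pi(S\sst)$ of $Y$. By \eqref{ss}, the closure of each orbit in $S\sst$ meets $Z\cap S$. Hence $\pi(Z\cap S)=\pi(S\sst)$, and $Z/L\to Y$ restricts to the required homeomorphism. The statement on free actions now follows from Lemma \ref{free}.

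Suppose that the actions are free. Let $p\in Z\cap S$, and let $E$ be the orthogonal complement of the quaternionic span of $\fl\cdot p$. As in the construction of hyperk\"ahler quotients \cite[\S3]{HKLR}, $Z\cap S$ and $S$ are manifolds near $p$, with tangent spaces $\fl\cdot p\oplus E$ and $\h\cdot p\oplus E$. By Lemma \ref{free}, $\pi$ is a submersion at $p$ and $S\sst$ is a union of fibres of $\pi$. So $\pi(S\sst)$ is a complex manifold near $\pi(p)$, with tangent space $d\pi_p(E)\cong E$. The tangent spaces of both quotients are thus identified with $E$, compatibly with the map between them. On both, the complex structure and the complex-symplectic form are the restrictions to $E$ of $\I$ and $\omega_\J+i\omega_\K$.
\end{proof}

\begin{remark}
This also gives \cite[Theorem 1.2]{May}. Let $H\s G\times G$ be any reductive subgroup, $\chi$ a character of $H$ and $\eta\in\h^*$ fixed by $H$, and suppose that $H$ acts freely on $\Phi_\h^{-1}(\eta)\sst$. After conjugating in $G\times G$, we may assume that $H=L_\C$ with $L\s K\times K$. Write $\eta|_\fl=\xi_\J+i\xi_\K$. By Theorem \ref{hk}, $\Phi_\h^{-1}(\eta)\git{\chi}H$ is a hyperk\"ahler quotient of the complete manifold $\M$ by a compact group. It therefore carries a complete hyperk\"ahler metric compatible with its complex-symplectic structure.
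\end{remark}

\end{document}
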